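# Sharp rates and normal deviations in the averaging principle for slow–fast rough PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Li, Pei and Xu proved an averaging principle, without a rate, for semilinear slow–fast PDEs whose slow component is driven by a $\gamma$-Hölder rough path, $1/3<\gamma<1/2$. For coefficients of class $C^r$, $1\le r\le2$, we prove convergence of every order $\rho\le 1/2$ with $\rho<r\gamma$. It holds in all $L^p$, in the $\gamma$-Hölder norm, and for all initial data. When $r\gamma>1/2$ we prove a functional central limit theorem. For fractional Brownian motion with Hurst index $\mathsf H$, the resulting exponent $\min(1/2,r\mathsf H)$ is optimal.

## 1. Introduction and results

Let $(H,\|\cdot\|)$ be a separable Hilbert space and $A\le-\lambda_1<0$ a self-adjoint operator. Put $S_t=e^{tA}$, and let $H_\theta$ be the space with norm $|u|_\theta=\|(1-A)^\theta u\|$. Fix $T>0$ and $\gamma\in(1/3,1/2)$. Let $\mathbf B=(B,\mathbb B)$ be a $\gamma$-Hölder rough path over $\mathbb R^d$, and $W$ an $m$-dimensional Brownian motion. For $\varepsilon\in(0,1]$ consider
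$$
\begin{aligned}
dX^\varepsilon&=[AX^\varepsilon+F(X^\varepsilon,Y^\varepsilon)]\,dt+G(X^\varepsilon)\,d\mathbf B,&X^\varepsilon_0&=x,\\
dY^\varepsilon&=\varepsilon^{-1}[AY^\varepsilon+F_2(X^\varepsilon,Y^\varepsilon)]\,dt+\varepsilon^{-1/2}G_2(X^\varepsilon,Y^\varepsilon)\,dW,&Y_0^\varepsilon&=y.
\end{aligned}\tag{1.1}
$$
The first line is a mild rough equation and the second a mild Itô equation. This is the system of [1]; see Lemmas 3.1 and 3.3 there.

Let $Y^{z,y}$ solve the fast equation with $\varepsilon=1$ and the slow variable frozen at $z$, and let $\mu^z$ be its invariant law. Set $\bar F(z)=\int F(z,y)\mu^z(dy)$ and $f=F-\bar F$. The averaged equation is
$$d\bar X=[A\bar X+\bar F(\bar X)]\,dt+G(\bar X)\,d\mathbf B,\qquad \bar X_0=x.\tag{1.2}$$

For a path $Z$, write
$$Z_{s,t}=Z_t-Z_s,\qquad \hat Z_{s,t}=Z_t-S_{t-s}Z_s,\qquad [\![Z]\!]_\eta=\sup_{s<t}\frac{\|\hat Z_{s,t}\|}{(t-s)^\eta}.$$
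Let $\hat C^\gamma_0$ be the space of paths with $Z_0=0$ and finite norm $[\![Z]\!]_\gamma$. By Lemma 2.2, this norm dominates the ordinary $\gamma$-Hölder norm.

### Previous results

Li, Li, Pei and Xu [1, Theorem 2.2] obtain $\mathbb E[\![X^\varepsilon-\bar X]\!]_\eta^2\to0$ for $\gamma-1/4<\eta<\gamma$ and $x\in H_\eta$. Li, Pei, Xu and Yue [2] obtain mean-square convergence in the supremum norm. They allow coefficients that lose spatial regularity, and again require extra regularity of $x$. Neither theorem gives a rate, and I know of no rate or central limit theorem for (1.1) in infinite dimensions.

In finite dimensions, qualitative rough averaging theorems are proved in [3, 4, 5]. The introduction of [1] reports finite-dimensional rates by Yan et al., whose paper I have not been able to consult. The preprint [6] studies optimal strong rates for finite-dimensional equations with fractional noise. Yang and Xu [7] prove finite-dimensional central limit theorems for Hurst index above $1/2$. For Wiener noise, order $1/2$ is known for SPDEs [8, 9], and rates for Hölder coefficients are studied in [10].

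### Assumptions

Fix $r\in[1,2]$. The space $H^m$ carries the Hilbert–Schmidt norm.

**(G)** For each $\theta\in[-2\gamma,0]$, $G\in C_b^3(H_\theta;H_\theta^d)$. For each $\theta\in(0,\gamma)$, $|G(z)|_\theta\le C_\theta(1+|z|_\theta)$.

**(F$_r$)** The maps $F,F_2:H^2\to H$ and $G_2:H^2\to H^m$ are Lipschitz, and $F$ is bounded. If $r>1$, all three have $(r-1)$-Hölder Fréchet derivatives. The Lipschitz constants of $F_2,G_2$ in the fast variable satisfy
$$\lambda_1>L_{F_2}+(r-\tfrac12)L_{G_2}^2.$$

Hypotheses (H1)–(H4) of [1] imply (G), (F$_1$), and the last inequality for every $r\le 2$. Hypothesis (H5) of [1] says that, for all $\gamma'$ in $(1/3,\gamma_0)$, where $\gamma_0>\gamma$, the norm $\|\mathbf B\|_{\gamma'}=[B]_{\gamma'}+[\mathbb B]_{2\gamma'}^{1/2}$ has all moments. Here $[\cdot]_\eta$ is the ordinary Hölder seminorm.

Call an interval *good* if $[B]_\gamma\le1$ and $[\mathbb B]_{2\gamma}\le1$ on it. Let $\nu=\nu(\mathbf B)$ be the least number of good intervals in a partition of $[0,T]$. Chen's relation and a uniform partition give, respectively,
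$$[B]_\gamma\le\nu,\quad[\mathbb B]_{2\gamma}\le\nu^2,\qquad\text{and}\qquad \nu\le1+T\|\mathbf B\|_{\gamma'}^{1/(\gamma'-\gamma)}\quad(\gamma'>\gamma).\tag{1.3}$$

### New results

In Theorems 1–3 assume (G) and (F$_r$). Let $x,y\in H$ and $1\le p<\infty$, and let
$$0<\rho\le\tfrac12,\qquad \rho<r\gamma .$$

**Theorem 1 (rate).** Let $\mathbf B$ be deterministic with $\nu<\infty$. Then (1.1) and (1.2) have unique solutions. There is $C$, independent of $\varepsilon$ and $\mathbf B$, such that $[\![X^\varepsilon]\!]_\gamma+[\![\bar X]\!]_\gamma\le C\nu$ almost surely and
$$\big(\mathbb E[\![X^\varepsilon-\bar X]\!]_\gamma^p\big)^{1/p}\le e^{C\nu}\varepsilon^\rho .$$
In particular, order $1/2$ holds for every $\gamma>1/3$ if $r\ge3/2$.

Define
$$\Sigma(z)=\int_0^\infty\big(\mathsf C_t(z)+\mathsf C_t(z)^*\big)dt,\qquad \mathsf C_t(z)=\int\mathbb Ef(z,Y_t^{z,y})\otimes f(z,y)\,\mu^z(dy).$$

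**Theorem 2 (normal deviations).** In Theorem 1 suppose $r\gamma>1/2$. Let $M$ be the continuous centred Gaussian martingale in $H$ with covariance $\int_0^t\Sigma(\bar X_u)du$. Then $\varepsilon^{-1/2}(X^\varepsilon-\bar X)$ converges in law in $\hat C_0^\gamma$ to the solution, defined in Section 5, of
$$dZ=[AZ+D\bar F(\bar X)Z]\,dt+DG(\bar X)Z\,d\mathbf B+dM,\qquad Z_0=0.\tag{1.4}$$
Moreover,
$$\varepsilon^{-p/2}\,\mathbb E[\![X^\varepsilon-\bar X]\!]_\gamma^p\longrightarrow\mathbb E[\![Z]\!]_\gamma^p,\tag{1.5}$$
and the limit is positive unless $\Sigma(\bar X_t)=0$ for all $t$.

**Theorem 3 (random drivers).** Let $\mathbf B$ be random and independent of $W$.

1. If $\nu$ has all exponential moments, then $(\mathbb E[\![X^\varepsilon-\bar X]\!]_\gamma^p)^{1/p}\le C\varepsilon^\rho$, and (1.5) holds when $r\gamma>1/2$. This covers the canonical lift of fractional Brownian motion with Hurst index $\mathsf H\in(\gamma,1/2]$.
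2. Under (H5) alone, $\mathbb E[\![X^\varepsilon-\bar X]\!]_\gamma^p\le C_q(\log(e/\varepsilon))^{-q}$ for every $q>0$.

**Theorem 4 (optimality).** Suppose $A$ has two orthonormal eigenvectors. Each of the following occurs for some initial data and some coefficients satisfying (F$_r$), and (G) for every $\gamma$.

1. $\Sigma$ is a nonzero constant and the coefficients are smooth, so the order is exactly $1/2$.
2. For fractional Brownian motion with any $\mathsf H\in(1/3,1/2]$, $\liminf_{\varepsilon\to0}\varepsilon^{-r\mathsf H}\,\mathbb E\|X_T^\varepsilon-\bar X_T\|>0$.
3. The coefficients are smooth, (H5) holds, and $\mathbb E\sup_t\|X^\varepsilon_t-\bar X_t\|\ge\exp(-C\sqrt{\log(1/\varepsilon)})$ for small $\varepsilon$.

Theorem 3(2) contains the main theorem of [1] under its own hypotheses. It extends that theorem to all $p$, to $\eta=\gamma$ and to all $x\in H$. Theorem 4(3) shows that no power rate is possible in that generality.

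For fractional noise, with (G) valid for $\gamma$ close to $\mathsf H$, order $1/2$ holds when $r>1/(2\mathsf H)$ and can fail when $r<1/(2\mathsf H)$. I do not claim the endpoint $\rho=r\mathsf H$, and I do not treat the regularity-losing coefficients of [2].

### Method

Put $\xi=f(X^\varepsilon,Y^\varepsilon)$. The proof in [1] measures $\int\xi$ in a $2\gamma$-Hölder norm, in which it is generally larger than $\sqrt\varepsilon$. We use instead its $\gamma$-Hölder norm together with its iterated integral against $B$, as in the joint lifts of [13].

Section 2 proves stability in this norm with constant $e^{C\nu}$. Counting intervals to obtain integrable constants is the idea of Cass, Litterer and Lyons [14]; see [15] for a priori bounds for rough PDEs. Section 4 splits $\xi$ into a fluctuation and a bias. The bias has size about $\varepsilon^\gamma$, but its leading term is linear in increments of $B$ and largely cancels when integrated in time.

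**Conventions.** Until Section 6, $\mathbf B$ is deterministic. Constants $C,c>0$ do not depend on $\varepsilon$ or $\mathbf B$, and $K$ denotes a constant of the form $e^{C\nu}$. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm and $\|\cdot\|_\infty$ for a supremum norm.

Since $\rho\le1/2<1-\gamma$, we may decrease $r$ if necessary and assume
$$\beta:=r\gamma\in(\rho,1-\gamma),\qquad\text{so that}\qquad\alpha:=(r-1)\gamma\in[0,\gamma).$$

## 2. Deterministic estimates

### 2.1 Sewing

We use the bounds
$$|S_tu|_{\vartheta+\theta}\le Ct^{-\theta}|u|_\vartheta\quad(0\le\theta\le2),\qquad |(1-S_t)u|_{\vartheta-\theta}\le t^\theta|u|_\vartheta\quad(0\le\theta\le1)$$
for bounded $t$. Their constants are the same for every self-adjoint $A\le0$.

Write $\partial\Xi_{s,u,t}=\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}$. The next lemma is the mild sewing lemma of [11, 12].

**Lemma 2.1.** Suppose $|\Xi_{s,t}|_\vartheta=O((t-s)^\gamma)$ and
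$$|\partial\Xi_{s,u,t}|_\vartheta+|(1-S_{u-s})\Xi_{u,t}|_\vartheta\le M(t-s)^{3\gamma}.$$
Then $\mathcal I_{s,t}\Xi=\lim\sum_{[u,v]}S_{t-u}\Xi_{u,v}$ exists in $H_\vartheta$, along partitions of $[s,t]$ with vanishing mesh. It satisfies $\mathcal I_{s,t}=S_{t-u}\mathcal I_{s,u}+\mathcal I_{u,t}$ and
$$|\mathcal I_{s,t}\Xi-S_{t-s}\Xi_{s,t}|_{\vartheta+\theta}\le CM(t-s)^{3\gamma-\theta}\qquad(0\le\theta<3\gamma).$$

*Proof.* Inserting a point $w$ into $[u,v]$ changes the sum by
$$S_{t-w}\big[(1-S_{w-u})\Xi_{w,v}-S_{w-u}\partial\Xi_{u,w,v}\big].$$
Young's point-removal argument therefore gives the limit. Passing from the $i$-th dyadic partition to the next changes the sum in $H_{\vartheta+\theta}$ by at most $CM(2^{-i}(t-s))^{3\gamma-\theta}\sum_{k=1}^{2^i}k^{-\theta}$. This is summable in $i$. ∎

**Lemma 2.2.** Let $0\le\vartheta<\gamma$, and suppose $|\hat V_{u,v}|_\vartheta\le M(v-u)^\gamma$ on $[s,t]$. Then
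$$|\hat V_{s,t}|_{\vartheta+\theta}\le CM(t-s)^{\gamma-\theta}\quad(0\le\theta<\gamma),\qquad \|(1-S_h)\hat V_{s,t}\|\le CMh^{\vartheta+\gamma}.$$

*Proof.* With $u_i=2^{-i}(t-s)$ we have $\hat V_{s,t}=\sum_{i\ge1}S_{u_i}\hat V_{t-2u_i,t-u_i}$. The $i$-th term contributes at most $CMu_i^{\gamma-\theta}$ to the first quantity and $CMu_i^\gamma\min(h^\vartheta,hu_i^{\vartheta-1})$ to the second. Sum over $i$. ∎

### 2.2 Controlled paths with additive forcing

Write $H_-=H_{-2\gamma}$. Let $|\cdot|_-$ denote its norm and also the operator norm on it, and let $[\cdot]_{\eta,-}$ be the corresponding Hölder seminorm. Indices in $\mathbb R^d$ are contracted in the usual way.

Let $\mathcal E$ be the Banach space of pairs $\mathbf N=(N,\mathbb N)$ of two-parameter functions with values in $H\times H^d$ such that
$$\partial N=0,\qquad\partial\mathbb N_{s,u,t}=N_{s,u}\otimes B_{u,t},\qquad\|\mathbf N\|:=[N]_\gamma+[\mathbb N]_{2\gamma}<\infty.$$
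A bounded measurable $H$-valued function $\xi$ defines $\mathbf N[\xi]\in\mathcal E$ by
$$N_{s,t}=\int_s^t\xi_u\,du,\qquad\mathbb N_{s,t}=\int_s^t\xi_u\otimes B_{u,t}\,du.\tag{2.1}$$

For a triple $\mathbf Z=(Z,Z',\mathbf N)$, with $Z_t\in H$, $Z'_t\in H^d$ and $\mathbf N\in\mathcal E$, set
$$R^Z_{s,t}=Z_{s,t}-Z'_sB_{s,t}-N_{s,t},\qquad\langle\mathbf Z\rangle=\|Z'\|_\infty+[Z']_{\gamma,-}+[R^Z]_{2\gamma,-},$$
$$\|\mathbf Z\|=\|Z\|_\infty+\langle\mathbf Z\rangle+\|\mathbf N\|,\qquad\|\mathbf Z\|_*=\|\mathbf Z\|+[\![Z]\!]_\gamma.$$
The last two norms define Banach spaces $\mathcal D\supset\mathcal D_*$. The subspace $\mathcal D_0\subset\mathcal D$ where $\mathbf N=0$ consists of the usual controlled paths, and it contains the solution space of [1].

A *coefficient* is a pair $\mathbf L=(L,L')$ of paths of operators, uniformly bounded on both $H$ and $H_-$, such that
$$[L']_{\gamma,-}+[R^L]_{2\gamma,-}<\infty,\qquad R^L_{s,t}=L_{s,t}-L'_sB_{s,t}.$$
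Its norm $\|\mathbf L\|$ is the sum of these seminorms and of the uniform operator bounds.

For $\mathbf X\in\mathcal D_0$, put $G(\mathbf X)=(G(X),DG(X)X',0)$ and $DG(\mathbf X)=(DG(X),D^2G(X)X')$. Let $\mathsf m(G)$ be the supremum, over $z\in H$ and $0\le k\le3$, of the multilinear norms of $D^kG(z)$ on $H$ and on $H_-$.

For $z\in H$, bounded $g$, $\mathbf P\in\mathcal D_0^d$ and $\mathbf Z=(Z,Z',\mathbf N)\in\mathcal D$, define
$$\mathcal Sz=(S_\cdot z,0,0),\qquad\mathcal Cg=\Big(\int_0^\cdot S_{\cdot-u}g_u\,du,0,0\Big),\qquad\mathcal A\mathbf N=(\mathcal I_{0,\cdot}N,0,\mathbf N),$$
$$\mathcal J\mathbf P=\big(\mathcal I_{0,\cdot}(P_sB_{s,t}+P'_s\mathbb B_{s,t}),\,P,\,0\big),$$
$$\mathcal J_{\mathbf L}\mathbf Z=\big(\mathcal I_{0,\cdot}\big(L_sZ_sB_{s,t}+(L'_sZ_s+L_sZ'_s)\mathbb B_{s,t}+L_s\mathbb N_{s,t}\big),\,LZ,\,0\big).$$

**Lemma 2.3.** Suppose the time interval is $[0,1]$ and is good. Then, with $C=C(\gamma,d)$:

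(a) $\|\mathcal Sz\|_*\le2\|z\|$ and $\langle\mathcal Sz\rangle\le2\|(1-S_1)z\|$.

(b) $\|\mathcal Cg\|_*\le C\|g\|_\infty$, $\|\mathcal A\mathbf N\|_*\le C\|\mathbf N\|$, $\|\mathcal J\mathbf P\|_*\le C\|\mathbf P\|$, and $\|\mathcal J_{\mathbf L}\mathbf Z\|_*\le C\|\mathbf L\|\|\mathbf Z\|$.

(c) $\|G(\mathbf X)\|+\|DG(\mathbf X)\|\le C\mathsf m(G)(1+\langle\mathbf X\rangle)^2$, and $\mathbf X\mapsto DG(\mathbf X)$ is continuous on $\mathcal D_0$.

On $[0,T]$, parts (b) and (c) hold with $K$ in place of $C$.

*Proof.* (a) The first bound follows from the semigroup estimates. For the second, use the spectral theorem and the inequality $(1+\lambda)^{-2\gamma}(1-e^{-\lambda h})\le2h^{2\gamma}(1-e^{-\lambda})$, valid for $\lambda\ge0$ and $h\le1$.

(b) The bound for $\mathcal C$ is immediate. The function $\Xi$ defining $\mathcal J_{\mathbf L}\mathbf Z$ satisfies
$$\partial\Xi_{s,u,t}=-(L_{s,u}Z_{s,u}+R^L_{s,u}Z_s+L_sR^Z_{s,u})B_{u,t}-(L'Z+LZ')_{s,u}\mathbb B_{u,t}-L_{s,u}\mathbb N_{u,t}.$$
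For $\mathcal J$ we have $\partial\Xi=-R^P_{s,u}B_{u,t}-P'_{s,u}\mathbb B_{u,t}$, and for $\mathcal A$ we have $\partial\Xi=0$.

In each case, with $M$ of the size asserted, $\|\Xi_{s,t}\|\le M(t-s)^\gamma$ and $|\partial\Xi_{s,u,t}|_-\le M(t-s)^{3\gamma}$. So Lemma 2.1 applies with $\vartheta=-2\gamma$. Taking $\theta=2\gamma$ gives $[\![V]\!]_\gamma\le CM$ for $V=\mathcal I_{0,\cdot}\Xi$. Taking $\theta=0$ shows that
$$V_{s,t}-\Xi_{s,t}=(S_{t-s}-1)(V_s+\Xi_{s,t})+(\mathcal I_{s,t}\Xi-S_{t-s}\Xi_{s,t})$$
is at most $CM(t-s)^{2\gamma}$ in $H_-$. This bounds $R^V$. The bounds on the second components $P$ and $LZ$ follow from the definitions.

(c) For $\Phi=G$ or $DG$, Taylor's formula gives
$$R^{\Phi(X)}_{s,t}=D\Phi(X_s)R^X_{s,t}+\int_0^1(1-\theta)D^2\Phi(X_s+\theta X_{s,t})(X_{s,t},X_{s,t})\,d\theta,$$
$$(D\Phi(X)X')_{s,t}=D\Phi(X_t)X'_{s,t}+\int_0^1D^2\Phi(X_s+\theta X_{s,t})(X_{s,t},X'_s)\,d\theta.$$
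These formulas give the bound. They also give continuity, because $D^3G$ is continuous on $H_-$ and the points $X_s+\theta X_{s,t}$ form a compact subset of $H_-$.

The final assertion follows from the same proofs and (1.3). ∎

The slow equation with a prescribed drift $g$ is
$$\mathbf X=\mathcal Sx+\mathcal Cg+\mathcal JG(\mathbf X),\qquad\mathbf X\in\mathcal D_0.\tag{2.2}$$
For any $\mathbf X,\tilde{\mathbf X}\in\mathcal D_0$, the fundamental theorem of calculus gives
$$\mathcal JG(\mathbf X)-\mathcal JG(\tilde{\mathbf X})=\mathcal J_{\mathbf L}(\mathbf X-\tilde{\mathbf X}),\qquad\mathbf L=\int_0^1DG\big(\tilde{\mathbf X}+\theta(\mathbf X-\tilde{\mathbf X})\big)d\theta.\tag{2.3}$$

Suppose they solve (2.2) with drifts satisfying $g-\tilde g=\varphi+\xi$, where $\varphi$ and $\xi$ are bounded. Then $\mathbf Z=(X-\tilde X,X'-\tilde X',\mathbf N[\xi])$ belongs to $\mathcal D$ and solves
$$\mathbf Z=\mathcal SZ_0+\mathcal C\varphi+\mathcal A\mathbf N[\xi]+\mathcal J_{\mathbf L}\mathbf Z.\tag{2.4}$$
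Indeed, $N$ is Lipschitz and $\mathcal I_{0,t}N=\int_0^tS_{t-u}\xi_u\,du$. The added term $L_s\mathbb N_{s,t}=O((t-s)^{1+\gamma})$ does not change the limit of the Riemann sums.

These equations restrict to subintervals. Solutions on adjacent intervals concatenate, since $R^Z_{s,t}=R^Z_{s,u}+R^Z_{u,t}+Z'_{s,u}B_{u,t}$.

### 2.3 Rescaling

Let $I$ be an interval of length $\ell\le1$ on which $[B]_\gamma\le b$ and $[\mathbb B]_{2\gamma}\le b^2$, where $b\ge1$. Suppose $\chi:=b\ell^\gamma\le1$. Map $I$ affinely onto $[0,1]$ and put
$$A^\sharp=\ell A,\quad\mathbf B^\sharp=(\chi^{-1}B,\chi^{-2}\mathbb B),\quad G^\sharp=\chi G,\quad g^\sharp=\ell g,$$
$$\mathbf N^\sharp=(N,\chi^{-1}\mathbb N),\quad\mathbf Z^\sharp=(Z,\chi Z',\mathbf N^\sharp),\quad\mathbf L^\sharp=(\chi L,\chi^2L').$$
The equations are unchanged, and $[0,1]$ is good for $\mathbf B^\sharp$. Rescaled objects are measured using $|u|_-^\sharp=\|(1-\ell A)^{-2\gamma}u\|$, so Lemma 2.3 applies to them. We have
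$$|u|_-\le|u|_-^\sharp\le\min(\|u\|,\ell^{-2\gamma}|u|_-).\tag{2.5}$$
Thus the original and rescaled norms are equivalent, with constants polynomial in $b$ and $1/\ell$.

**Lemma 2.4.** We have $\mathsf m(G^\sharp)\le C\chi$, $\|\mathbf N^\sharp\|\le\ell^\gamma\|\mathbf N\|$ and $\|\mathbf L^\sharp\|\le Cb\chi\|\mathbf L\|$.

*Proof.* Split $u=u^{\rm lo}+u^{\rm hi}$ at the spectral value $1/\ell$ of $-A$. Then
$$\|u^{\rm lo}\|\le2|u|^\sharp_-,\qquad|u^{\rm hi}|_-\le2\ell^{2\gamma}|u|^\sharp_-.$$
Take a multilinear map that is bounded on both $H$ and $H_-$, and split each argument in this way. Estimate the term with only low parts in $H$, and every other term in $H_-$. By (2.5), the map is bounded for $|\cdot|_-^\sharp$, uniformly in $\ell$.

This handles $D^kG(z)$, $L_t$ and $L'_t$. The Hölder seminorms are bounded directly from the time change and (2.5). ∎

**Lemma 2.5.** Let $\mathbf L$ be a coefficient and $Q\in C([0,T];\mathcal L(H))$. For each $\mathbf N\in\mathcal E$, the equation
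$$\mathbf Z=\mathcal C(QZ)+\mathcal A\mathbf N+\mathcal J_{\mathbf L}\mathbf Z$$
has a unique solution $\mathbf Z=\Gamma(Q,\mathbf L)\mathbf N$ in $\mathcal D$. The map $(Q,\mathbf L)\mapsto\Gamma(Q,\mathbf L)\in\mathcal L(\mathcal E,\mathcal D_*)$ is continuous, and bounded on bounded sets.

*Proof.* Fix a bounded set of pairs $(Q,\mathbf L)$ and rescale the intervals of a uniform partition, with $b=\nu$. If the partition is fine enough, Lemmas 2.3 and 2.4 show that the rescaled operator $\mathbf Z\mapsto\mathcal C(QZ)+\mathcal J_{\mathbf L}\mathbf Z$ has norm at most $1/2$ from $\mathcal D$ to $\mathcal D_*$. It depends linearly and boundedly on $(Q,\mathbf L)$. Solve by a Neumann series on each interval and concatenate. ∎

By (2.4) and Lemma 2.5, equation (2.2) has at most one solution on any interval.

### 2.4 Global stability

**Proposition 2.6.** Let $\|g\|_\infty,\|\tilde g\|_\infty\le\|F\|_\infty$.

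(a) Equation (2.2) has a unique solution, denoted $X[g]$. It satisfies $[\![X]\!]_\gamma\le C\nu$ and $\|\mathbf X\|\le K$.

(b) Put $Z=X[g]-X[\tilde g]$. Suppose $g-\tilde g=\varphi+\xi$ with $\|\varphi_t\|\le\Lambda\|Z_t\|$. Then, with constants depending also on $\Lambda$,
$$[\![Z]\!]_\gamma\le K\|\mathbf N[\xi]\|.$$

*Proof.* **Local solution.** Take $I,b,\chi$ as in §2.3. Suppose the initial value $z$ satisfies $\|(1-S_\ell)z\|\le M$, where $M\ge1$.

After rescaling, $\langle\mathbf X\rangle\le3M$ on the unit ball of $\mathcal D_0$ centred at $\mathcal Sz$. By Lemmas 2.3 and 2.4, the right side of (2.2) maps this ball to within $C\chi M^2$ of $\mathcal Sz$ in $\|\cdot\|_*$. By (2.3), its Lipschitz constant is at most $C\chi M^2$. So if $\chi M^2\le c$, there is a solution on $I$ with
$$\langle\mathbf X^\sharp\rangle\le3M,\qquad[\![X]\!]_{\gamma;I}\le CbM^2.\tag{2.6}$$

**An adaptive partition.** Fix a partition $\pi$ into $\nu$ good intervals. Put $M=1+\|x\|$, and let $\ell_0$ be small and independent of $\mathbf B$. We construct $X=X[g]$ and $\tilde X=X[\tilde g]$ together, starting at $t_0=0$.

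Given both up to time $t_k<T$, set
$$v_k(\ell)=\int_0^\ell\Big(\|AS_u(X_{t_k}-S_{t_k}x)\|+\|AS_u(\tilde X_{t_k}-S_{t_k}x)\|\Big)du.$$
This is finite, by Lemma 2.2 and the inequality
$$\int_0^T\|AS_uw\|\,du\le C|w|_{\gamma/2}.\tag{2.7}$$
Let $\ell_k>0$ be the largest $\ell\le\ell_0$ such that $v_k(\ell)\le1$ and $(t_k,t_k+\ell)$ contains no point of $\pi$. Put $t_{k+1}=t_k+\ell_k$ and $I_k=[t_k,t_{k+1}]$.

Then $\|(1-S_{\ell_k})X_{t_k}\|\le\|x\|+v_k(\ell_k)\le M$, and likewise for $\tilde X$. So both solutions extend to $I_k$ and satisfy (2.6) there with $b=1$.

We now count the steps. Put $V_j=\hat X_{t_j,t_{j+1}}$. Lemma 2.2 gives $|V_j|_{\gamma/2}\le C\ell_0^{\gamma/2}$, with $C$ independent of $\ell_0$. Also
$$X_{t_k}-S_{t_k}x=\sum_{j<k}S_{t_k-t_{j+1}}V_j.$$
Define $\tilde V_j$ in the same way. For the first $n$ steps, (2.7) yields
$$\sum_{k<n}v_k(\ell_k)\le\sum_{j<n}\int_0^T\big(\|AS_uV_j\|+\|AS_u\tilde V_j\|\big)du\le Cn\ell_0^{\gamma/2}\le\frac n2,$$
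provided $\ell_0$ is small.

Each step has length $\ell_0$, or ends at a point of $\pi$, or has $v_k(\ell_k)=1$. Hence $n\le T/\ell_0+\nu+n/2$. The construction therefore reaches $T$ in at most $C\nu$ steps. Summing (2.6) gives $[\![X]\!]_\gamma\le C\nu$.

**The bound on $\|\mathbf X\|$.** We now know $\|X\|_\infty\le C\nu$. Apply (2.6) with $b=\nu$ and $M=C\nu$ on every interval of length $c\nu^{-3/\gamma}$. Undoing the scaling bounds the Hölder quotients in $\langle\mathbf X\rangle$, at time separations up to this length, by a polynomial in $\nu$. At larger separations, use the uniform bounds on $X$ and $X'=G(X)$. This proves (a).

**Stability.** Rescale (2.4) on $I_k$. Lemma 2.3(c), Lemma 2.4 and (2.6) give $\|\mathbf L^\sharp\|\le C\ell_k^\gamma$. Consequently,
$$\|\mathbf Z^\sharp-\mathcal SZ_{t_k}\|_*\le C\ell_k^\gamma\big(\|\mathbf Z^\sharp\|+\|\mathbf N[\xi]\|\big).$$
For small $\ell_0$, absorption replaces $\|\mathbf Z^\sharp\|$ on the right by $\|Z_{t_k}\|$. Undoing the scaling gives
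$$[\![Z]\!]_{\gamma;I_k}\le C\big(\|Z_{t_k}\|+\|\mathbf N[\xi]\|\big).$$
Iterate over the at most $C\nu$ intervals, starting from $Z_0=0$. ∎

The fast equation depends on $X$ through the norm of $H$, so we need an expansion of $X$ in that norm.

**Lemma 2.7.** The solution in Proposition 2.6 is continuous in $H$. For $s>0$ and $h=t-s\ge0$,
$$\|X_{s,t}\|\le K(h/s)^\gamma,\qquad\|X_{s,t}-G(X_s)B_{s,t}\|\le K(h/s)^\beta.\tag{2.8}$$

*Proof.* By Lemma 2.2, $X-S_\cdot x$ is $\gamma$-Hölder in $H$ and bounded in $H_\alpha$, with constants $K$. This gives continuity, the first bound, and the second bound when $r=1$.

Let $r>1$. By (G), $|X_s|_\alpha+|G(X_s)|_\alpha\le Ks^{-\alpha}$. Put
$$\Xi_{s,t}=G(X_s)B_{s,t}+(DG\,G)(X_s)\mathbb B_{s,t},\qquad E_{s,t}=\mathcal I_{s,t}\Xi-S_h\Xi_{s,t}.$$
Then
$$R^X_{s,t}=(S_h-1)(X_s+\Xi_{s,t})+(DG\,G)(X_s)\mathbb B_{s,t}+\int_s^tS_{t-u}g_u\,du+E_{s,t}.\tag{2.9}$$

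Let $\vartheta=\alpha-2\gamma$. Lemma 2.1 at level $-2\gamma$ gives $|E_{s,t}|_\vartheta\le Kh^{3\gamma-\alpha}$. By (2.9), $|R^X_{s,t}|_\vartheta\le Ks^{-\alpha}h^{2\gamma}$. Also $|X_{s,t}|_\vartheta\le|X_{s,t}|_{-\gamma}\le Kh^\gamma$.

Taylor's formula in $H_\vartheta$, together with the bound on $|G(X_u)|_\alpha$, now gives
$$|\partial\Xi_{s,u,t}|_\vartheta+|(1-S_{u-s})\Xi_{u,t}|_\vartheta\le Ks^{-\alpha}h^{3\gamma}.$$
Lemma 2.1 on $[s,T]$ at level $\vartheta$ yields
$$\|E_{s,t}\|\le Ks^{-\alpha}h^\beta,\qquad|E_{s,t}|_\alpha\le Ks^{-\alpha}h^\gamma.$$

Since $\hat X_{s,t}=S_h\Xi_{s,t}+E_{s,t}+\int_s^tS_{t-u}g_u\,du$, we obtain $|\hat X_{s,t}|_\alpha\le Ks^{-\alpha}h^\gamma$. Lemma 2.2 on $[s/2,s]$ then gives
$$\|(1-S_h)X_s\|\le Ks^{-\alpha}h^\beta+\|(1-S_h)S_{s/2}X_{s/2}\|\le K(h/s)^\beta.$$
Every other term of (2.9) is at most $Ks^{-\alpha}h^\beta$ in $H$. ∎

## 3. The fast equation

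Suppose $U$ is a mild solution of $dU=(AU+\phi)\,dt+\psi\,dW$, where
$$\|\phi_t\|\le L_{F_2}\|U_t\|+e_t,\qquad\|\psi_t\|\le L_{G_2}\|U_t\|+e_t.$$
For $2\le q\le2r$,
$$\|U_t\|_q\le e^{-ct}\|U_0\|_q+C\sup_{u\le t}\|e_u\|_q.\tag{3.1}$$
To see this, apply Itô's formula to bounded spectral projections of $U$ and pass to the limit. The drift of $\|U\|^q$ is at most
$$q\|U\|^{q-2}\Big(-\lambda_1\|U\|^2+\|U\|\|\phi\|+\tfrac{q-1}2\|\psi\|^2\Big)\le-c\|U\|^q+Ce_t^q,$$
by (F$_r$) and Young's inequality. The same estimate holds conditionally on the initial $\sigma$-field.

For an adapted continuous path $v$, let $Y^{v,y}$ solve the fast equation with $\varepsilon=1$ and slow input $v$. By (3.1),
$$
\begin{aligned}
\|Y_t^{v,y}-Y_t^{\tilde v,\tilde y}\|_q&\le e^{-ct}\|y-\tilde y\|+C\sup_{u\le t}\|v_u-\tilde v_u\|_q,\\
\|Y_t^{v,y}\|_2&\le\|y\|+C\Big(1+\sup_{u\le t}\|v_u\|_2\Big).
\end{aligned}\tag{3.2}
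$$
The frozen dynamics is therefore a contraction in the Wasserstein distance $W_2$. It has a unique invariant law $\mu^z$, which is mixing and satisfies
$$\int\|y\|^2\mu^z(dy)\le C(1+\|z\|^2),\qquad W_2(\mu^z,\mu^{z'})\le C\|z-z'\|.$$
Hence $\bar F$ and $f$ are bounded and Lipschitz, and
$$\|\mathbb Ef(z,Y_t^{z,y})\|\le Ce^{-ct}(1+\|z\|+\|y\|).\tag{3.3}$$
It follows that $\mathsf C_t(z)$ is continuous in $z$ in trace norm, with trace norm at most $Ce^{-ct}(1+\|z\|)$. So $\Sigma$ is continuous in trace norm.

**Well-posedness.** Apply Proposition 2.6(b) on $[0,t]$ with $\varphi=0$, and use Cauchy–Schwarz in (2.1). This gives
$$\sup_{s\le t}\|X[g]_s-X[\tilde g]_s\|^2\le K\int_0^t\|g_u-\tilde g_u\|^2du.$$
In particular $X[g]$ is adapted when $g$ is progressively measurable, and it is a measurable, separably valued function of $g$. Let $Y[g]$ be the fast solution with input $X[g]$.

By (3.2), the map $\mathcal Tg=F(X[g],Y[g])$ satisfies
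$$\|(\mathcal Tg-\mathcal T\tilde g)_t\|_2^2\le K\int_0^t\|g_u-\tilde g_u\|_2^2\,du.$$
It therefore has a unique fixed point among progressive processes bounded by $\|F\|_\infty$. This solves (1.1) uniquely. The same argument solves (1.2).

For deterministic $v\in C([0,t];H)$, define
$$\Psi_t(v)=\mathbb Ef(v_t,Y_t^{v,0}).$$
We identify points of $H$ with constant paths.

**Lemma 3.1.** If $r>1$, then $\bar F$ and $\Psi_t$ have bounded, $(r-1)$-Hölder derivatives, uniformly in $t$.

*Proof.* Put $\Theta_t(v)=\mathbb EF(v_t,Y_t^{v,0})$. For a continuous path $w$, let $J$ solve
$$dJ=[AJ+DF_2(v,Y^{v,0})(w,J)]\,dt+DG_2(v,Y^{v,0})(w,J)\,dW,\qquad J_0=0.$$
It is linear in $w$, and $\|J_t\|_2\le C\|w\|_\infty$ by (3.1).

Apply (3.1) with $q=2$ to $U=Y^{v+w,0}-Y^{v,0}-J$, taking
$$e_t=C\big(\|w_t\|+\|Y_t^{v+w,0}-Y_t^{v,0}\|\big)^r.$$
By (3.2) with $q=2r$, we get $\|U_t\|_2\le C\|w\|_\infty^r$. So $\Theta_t$ is differentiable, with $D\Theta_t(v)w=\mathbb E\,DF(v_t,Y_t^{v,0})(w_t,J_t)$, and
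$$\|\Theta_t(v+w)-\Theta_t(v)-D\Theta_t(v)w\|\le C\|w\|_\infty^r.\tag{3.4}$$

Applying (3.4) to the three points $v$, $v+w$, $v+w+w'$ gives
$$\|(D\Theta_t(v+w)-D\Theta_t(v))w'\|\le C(\|w\|_\infty+\|w'\|_\infty)^r.$$
Taking $\|w'\|_\infty=\|w\|_\infty$ gives the Hölder bound for $D\Theta_t$.

On constant paths, $\Theta_t\to\bar F$ uniformly on bounded sets, by (3.3). Together with (3.4), this makes the derivatives of these restrictions Cauchy in operator norm. Hence $\bar F$ has the same regularity. Finally, $\Psi_t(v)=\Theta_t(v)-\bar F(v_t)$. ∎

## 4. The oscillation estimate and proof of Theorem 1

Write $X=X^\varepsilon$ and $\xi_u=f(X_u,Y_u^\varepsilon)$. Let $\mathbb E_s$ denote conditional expectation in the filtration of $W$, with $\mathbb E_s=\mathbb E$ for $s\le0$. Assume $p\ge2$.

Choose $a$ with $\gamma<a<\min(1/2,1-\beta)$. Then choose $\kappa>0$ so small that
$$\rho':=\min\{(1-\kappa)\beta,\ (1-4\kappa)(1-a)\}>\rho.$$
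Set $n=\lceil\varepsilon^{-\kappa}\rceil$, $\delta=n\varepsilon$ and $\tau=4\varepsilon^{1-4\kappa}$. Then
$$\tau\ge2\delta,\qquad n(\delta/\tau)^\gamma\le2\varepsilon^{\kappa(3\gamma-1)},\qquad e^{-cn}\le C\delta^\beta,\qquad\delta^\beta+\tau^{1-a}\le C\varepsilon^{\rho'}.\tag{4.1}$$
Define the fluctuating part of $\xi$ by
$$\zeta_u=1_{\{u\ge\tau\}}(\xi_u-\mathbb E_{u-\delta}\xi_u).$$

The next lemma uses the martingale decomposition of Gordin and McLeish [16, 17].

**Lemma 4.1.** Let $\eta$ be a bounded adapted $H$-valued process with $\mathbb E_{u-\delta}\eta_u=0$. Then
$$\Big\|\int_s^t\eta_u\,du\Big\|_p\le C\sqrt{\varepsilon(t-s)}\sum_{j=0}^{n-1}\sup_u\|\mathbb E_{u-j\varepsilon}\eta_u\|_p.$$

*Proof.* Write $\eta_u=\sum_{j<n}d_{j,u}$, where $d_{j,u}=(\mathbb E_{u-j\varepsilon}-\mathbb E_{u-(j+1)\varepsilon})\eta_u$. Fix $j$ and $v\in[0,\varepsilon)$. The variables $d_{j,u}$ with $u\in(v+\varepsilon\mathbb Z)\cap[s,t]$ are martingale differences. Let $k(v)$ be their number.

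Burkholder's inequality bounds the $L^p$ norm of their sum by $C\sqrt{k(v)}\sup_u\|\mathbb E_{u-j\varepsilon}\eta_u\|_p$. Integrate in $v$ and use
$$\int_0^\varepsilon\sqrt{k(v)}\,dv\le\Big(\varepsilon\int_0^\varepsilon k(v)\,dv\Big)^{1/2}=\sqrt{\varepsilon(t-s)}.\qquad∎$$

**Proposition 4.2.** Let $h$ be a deterministic bounded real function on $[s,t]$, and put $\|h\|_{s,t}=\|h\|_\infty+(t-s)^\gamma[h]_\gamma$. Then
$$\Big\|\int_s^th_u\zeta_u\,du\Big\|_p\le K\|h\|_\infty\sqrt{\varepsilon(t-s)},\tag{4.2}$$
$$\Big\|\int_s^th_u(\xi_u-\zeta_u)\,du\Big\|_p\le K\|h\|_{s,t}\,\varepsilon^{\rho'}(t-s)^a.\tag{4.3}$$

*Proof.* **Step 1: conditional expectations.** Let $u_0=u-j\varepsilon\ge0$. Let $v\in C([0,j];H)$ be measurable at time $u_0$, and suppose $\sup_\theta\|X_{u_0+\varepsilon\theta}-v_\theta\|\le\Delta$ for a deterministic $\Delta$.

After time $u_0$, compare $Y^\varepsilon$ with the fast solution that has input $v$, starts from $0$, and uses the same noise. The conditional form of (3.2) and the boundedness of $f$ give
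$$\|\mathbb E_{u_0}\xi_u-\Psi_j(v)\|\le C\Delta+C\min(1,e^{-cj}\|Y^\varepsilon_{u_0}\|).$$
Now $\|Y_{u_0}^\varepsilon\|_2\le K$ and $\min(1,z)^p\le z^2$. So, with a smaller $c$,
$$\|\mathbb E_{u_0}\xi_u-\Psi_j(v)\|_p\le C\Delta+Ke^{-cj}.\tag{4.4}$$
Take $v\equiv X_{u_0}$ and use (2.8) and (3.3). For $u\ge\tau$ and $j\le n$ we obtain
$$\|\mathbb E_{u-j\varepsilon}\xi_u\|_p\le K\big(e^{-cj}+(\delta/u)^\gamma\big).\tag{4.5}$$

**Step 2: the fluctuation.** By (4.5),
$$\sup_u\|\mathbb E_{u-j\varepsilon}\zeta_u\|_p\le K\big(e^{-cj}+(\delta/\tau)^\gamma\big)\qquad(j<n).\tag{4.6}$$
The sum over $j<n$ is at most $K$, by (4.1). Lemma 4.1 now proves (4.2).

**Step 3: the leading term of the bias.** Normalise $\|h\|_{s,t}=1$. The part of (4.3) over $[0,\tau]$ is at most $C\min(t-s,\tau)\le C\tau^{1-a}(t-s)^a$. So we may assume $s\ge\tau$, and then $\xi_u-\zeta_u=\mathbb E_{u-\delta}\xi_u$.

Any term of size $K(\delta/u)^\beta$ in $L^p$ is acceptable, because
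$$\int_s^t(\delta/u)^\beta du\le C\delta^\beta(t-s)^{1-\beta}.$$
If $r=1$, (4.5) therefore finishes the proof.

Let $r>1$. Define $w_u\in C([0,n];\mathbb R^d)$, and a linear map $\phi_u$ on that space, by
$$w_u(\theta)=B_{u-\delta,\,u-\delta+\varepsilon\theta},\qquad\phi_uw=D\Psi_n(X_{u-\delta})[G(X_{u-\delta})w].$$
Apply (4.4) with $v=X_{u-\delta}+G(X_{u-\delta})w_u$. By (2.8) we may take $\Delta=K(\delta/u)^\beta$. Since $\|w_u\|_\infty\le\nu\delta^\gamma$, Lemma 3.1 and (3.3) give
$$\|\mathbb E_{u-\delta}\xi_u-\phi_uw_u\|_p\le K(\delta/u)^\beta.$$
It remains to estimate $\int_s^t\psi_uw_u\,du$, where $\psi_u=h_u\phi_u$.

**Step 4: cancellation.** This step is pathwise. The identity
$$\int_{s'}^{t'}(B_{u+z}-B_u)\,du=\int_0^z(B_{t'+v}-B_{s'+v})\,dv$$
shows that, for every interval $J\subset[s,t]$,
$$\Big\|\int_Jw_u\,du\Big\|_\infty\le\nu\delta|J|^\gamma.\tag{4.7}$$

Suppose first that $|J|\le\min J$. By Lemma 3.1 and (2.8),
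$$\|\psi_u\|\le K,\qquad\|\psi_u-\psi_{u'}\|\le K(|u-u'|/|J|)^\alpha\qquad(u,u'\in J).$$
We claim that
$$\Big\|\int_J\psi_uw_u\,du\Big\|\le K\delta^\beta|J|^{1-\alpha}.\tag{4.8}$$
If $|J|\le\delta$, the trivial bound $K\delta^\gamma|J|$ suffices.

Otherwise choose $k$ with $\delta/2<2^{-k}|J|\le\delta$. Let $\psi^i$ be the step function that freezes $\psi$ at the left endpoints of the $2^i$ dyadic subintervals of $J$. Apply (4.7) to $\psi^0$ and to each $\psi^i-\psi^{i-1}$ with $i\le k$, and use the trivial bound for $\psi-\psi^k$. The integral is at most
$$K\sum_{i=0}^k2^i\,2^{-i\alpha}\,\delta\,(2^{-i}|J|)^\gamma+K2^{-k\alpha}\delta^\gamma|J|.$$
Since $\alpha+\gamma=\beta<1$, this proves (4.8).

If $t\le2s$, take $J=[s,t]$. Otherwise sum (4.8) over the intervals $[s,t]\cap[2^{-i-1}t,2^{-i}t]$, whose lengths are at most $2^{-i}(t-s)$. In both cases the result is at most $K\delta^\beta(t-s)^{1-\alpha}$. This proves (4.3). ∎

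**Proof of Theorem 1.** Let $\mathbf N^\varepsilon=(N,\mathbb N)=\mathbf N[\xi]$. Apply Proposition 4.2 with $h=1$, and with $h_u$ a component of $B_{u,t}$. This gives
$$\|N_{s,t}\|_p\le K\varepsilon^\rho(t-s)^a,\qquad\|\mathbb N_{s,t}\|_p\le K\varepsilon^\rho(t-s)^{a+\gamma}.$$

Fix $a'\in(\gamma,a)$. We may assume $p>1/(a-a')$. Decompose $[s,t]$ into dyadic subintervals $[u,v]$ of $[0,T]$, at most two of each length. Then
$$N_{s,t}=\sum N_{u,v},\qquad\mathbb N_{s,t}=\sum(\mathbb N_{u,v}+N_{u,v}\otimes B_{v,t}).$$
Therefore
$$[N]_{a'}+[\mathbb N]_{a'+\gamma}\le K\sum_{i\ge0}\Big(2^{ia'}\max\|N_{u,v}\|+2^{i(a'+\gamma)}\max\|\mathbb N_{u,v}\|\Big),$$
where the maxima are over the $2^i$ intervals of level $i$. The $i$-th term has $L^p$ norm at most $K\varepsilon^\rho2^{-i(a-a'-1/p)}$. Hence
$$\big\|[N]_{a'}+[\mathbb N]_{a'+\gamma}\big\|_p\le K\varepsilon^\rho.\tag{4.9}$$

Finally,
$$F(X^\varepsilon,Y^\varepsilon)-\bar F(\bar X)=\big(\bar F(X^\varepsilon)-\bar F(\bar X)\big)+\xi.$$
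Proposition 2.6(b) gives $[\![X^\varepsilon-\bar X]\!]_\gamma\le K\|\mathbf N^\varepsilon\|$, and (4.9) gives the rate. The almost sure bound is Proposition 2.6(a). ∎

## 5. Proof of Theorem 2

Take $\rho=1/2$, so that $\rho'>1/2$ and $r>1$. Define $\mathbf M=(M,\mathbb M)$ by the Wiener integral $\mathbb M_{s,t}=\int_s^tdM_u\otimes B_{u,t}$. The chaining argument for (4.9) shows that $[M]_{a'}+[\mathbb M]_{a'+\gamma}<\infty$ almost surely, so $\mathbf M\in\mathcal E$.

Put $\bar\Gamma=\Gamma(D\bar F(\bar X),DG(\bar{\mathbf X}))$. The solution $Z$ of (1.4) is the first component of $\bar\Gamma\mathbf M$. By Lemma 2.5, it is the unique controlled mild solution driven by $\mathbf B$ and $\mathbf M$.

**Step 1: a frozen slow variable.** For fixed $z$,
$$t^{-1/2}\int_0^tf(z,Y_u^{z,0})\,du\Longrightarrow\mathcal N(0,\Sigma(z))\quad\text{in }H,\qquad t\to\infty.\tag{5.1}$$
By (3.2), replacing $Y^{z,0}$ with a stationary solution $Y$ changes the integral by $O(1)$ in $L^1$.

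By (3.3), $\Phi(y)=\int_0^\infty\mathbb Ef(z,Y_u^{z,y})du$ has linear growth. The Markov property shows that
$$\mathfrak m_t=\int_0^tf(z,Y_u)du+\Phi(Y_t)-\Phi(Y_0)$$
is a square-integrable martingale with stationary ergodic increments. The Billingsley–Ibragimov central limit theorem for such martingales applies to each of its finite-dimensional projections.

For orthogonal projections $P$ of finite rank increasing to the identity,
$$k^{-1}\mathbb E\|(1-P)\mathfrak m_k\|^2=\mathbb E\|(1-P)\mathfrak m_1\|^2\to0,$$
uniformly in the integer $k$. So the convergence holds in $H$. The limiting covariance is $\lim t^{-1}\operatorname{Cov}\int_0^tf(z,Y_u)du=\Sigma(z)$. This proves (5.1).

**Step 2: finite-dimensional distributions.** Fix finitely many times and a partition $(t_i)$ containing them. Let $\omega$ be the largest oscillation of $\bar X$ on its intervals.

On $[t_i,t_{i+1})$, let $\tilde Y$ solve the fast equation at scale $\varepsilon$, started from $0$ at time $t_i$, with constant input $\bar X_{t_i}$. Put $\tilde\xi_u=f(\bar X_{t_i},\tilde Y_u)$. The variables $\varepsilon^{-1/2}\int_{t_i}^{t_{i+1}}\tilde\xi_u\,du$ are independent. By (5.1), they converge in law to $\mathcal N(0,(t_{i+1}-t_i)\Sigma(\bar X_{t_i}))$.

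On $O=\bigcup_i[t_i+\tau,t_{i+1})$, put $\tilde\zeta_u=\tilde\xi_u-\mathbb E_{u-\delta}\tilde\xi_u$. By (3.3), (3.2) and Theorem 1, uniformly on $O$,
$$\|\mathbb E_{u-j\varepsilon}\tilde\xi_u\|_2\le Ke^{-cj}\quad(j\le n),\qquad\|\xi_u-\tilde\xi_u\|_2\le C\omega+o(1).$$
Apply Lemma 4.1 to $1_O(\zeta-\tilde\zeta)$. By (4.6), the sum in that lemma is at most
$$K\sum_{j<n}\min\big\{\omega+o(1),\ e^{-cj}+(\delta/\tau)^\gamma\big\}\le K\sqrt\omega+o(1).$$

The complement of $O$ has measure $O(\tau)=o(\sqrt\varepsilon)$, and $\|\tilde\xi_u-\tilde\zeta_u\|_2\le Ke^{-cn}$ on $O$. Hence
$$\limsup_{\varepsilon\to0}\ \sup_t\ \varepsilon^{-1/2}\Big\|\int_0^t(\zeta_u-\tilde\xi_u)du\Big\|_2\le K\sqrt\omega.$$
Let the mesh tend to zero. Since $\Sigma(\bar X_\cdot)$ is continuous in trace norm, the finite-dimensional distributions of $\varepsilon^{-1/2}\int_0^\cdot\zeta$ converge to those of $M$.

**Step 3: convergence of the lifted forcing.** Consider
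$$\Pi_t^\varepsilon=\varepsilon^{-1/2}\int_0^t\xi_u\otimes(1,B_u)\,du,\qquad\Pi_t=\int_0^tdM_u\otimes(1,B_u).$$
By (4.3) we may replace $\xi$ by $\zeta$ at any fixed time. By (4.2) we may then approximate $B$ by step functions, uniformly in $\varepsilon$. So Step 2 gives convergence of the finite-dimensional distributions of $\Pi^\varepsilon$ to those of $\Pi$.

Proposition 4.2 also gives $\|\Pi^\varepsilon_{s,t}\|_p\le K(1+|B_0|)(t-s)^a$ for every $p$. Therefore $\Pi^\varepsilon\Rightarrow\Pi$ in $C([0,T];H^{1+d})$.

The identity $B_{u,t}=B_t-B_u$ expresses $\varepsilon^{-1/2}\mathbf N^\varepsilon$ as a linear function of $\Pi^\varepsilon$, and $\mathbf M$ as the same function of $\Pi$. By interpolation, this function is continuous into $\mathcal E$ on each closed set $\{[N]_{a'}+[\mathbb N]_{a'+\gamma}\le R\}$. By (4.9), the probability of this set tends to one as $R\to\infty$, uniformly in $\varepsilon$. Hence
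$$\varepsilon^{-1/2}\mathbf N^\varepsilon\Longrightarrow\mathbf M\quad\text{in }\mathcal E.\tag{5.2}$$

**Step 4: linearisation.** By (2.4),
$$\mathbf Z^\varepsilon:=\big(X^\varepsilon-\bar X,\ G(X^\varepsilon)-G(\bar X),\ \mathbf N^\varepsilon\big)=\Gamma(Q^\varepsilon,\mathbf L^\varepsilon)\mathbf N^\varepsilon.$$
Here $Q^\varepsilon=\int_0^1D\bar F(\bar X+\theta(X^\varepsilon-\bar X))d\theta$, and $\mathbf L^\varepsilon$ is given by (2.3). These coefficients lie in a deterministic bounded set. Lemma 2.5 therefore gives
$$\|\mathbf X^\varepsilon-\bar{\mathbf X}\|\le\|\mathbf Z^\varepsilon\|+[N]_{2\gamma}\le C_{\mathbf B}\|\mathbf N^\varepsilon\|+C\|\mathbf N^\varepsilon\|^{(1-2\gamma)/(1-\gamma)}.$$
The last term comes from interpolating between $[N]_\gamma$ and $[N]_1\le2\|F\|_\infty$.

By the continuity statements in Lemmas 2.3(c), 2.5 and 3.1, there is a deterministic function $\varpi$, with $\varpi(0+)=0$, such that
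$$\|\mathbf Z^\varepsilon-\bar\Gamma\mathbf N^\varepsilon\|_*\le\varpi(\|\mathbf N^\varepsilon\|)\,\|\mathbf N^\varepsilon\|.$$
By (4.9), the right side is $o(\sqrt\varepsilon)$ in probability. Together with (5.2), this proves the convergence in law. Theorem 1 supplies the uniform integrability needed for (1.5).

**Step 5: nondegeneracy.** Suppose $Z=0$ almost surely. Then $Z'=DG(\bar X)Z=0$, so $M_{s,t}=-R^Z_{s,t}$ is $2\gamma$-Hölder in $H_-$. Since $2\gamma>1/2$, the martingale $\langle M,e\rangle$ has zero quadratic variation for every $e\in H_{2\gamma}$. By density and continuity, $\Sigma(\bar X_t)=0$ for all $t$. ∎

## 6. Proof of Theorem 3

The solutions are limits of Picard iterations and Riemann sums, so they are jointly measurable in $(\mathbf B,W)$. The count $\nu$ is measurable, since $\{\nu\le k\}$ is closed by compactness of the set of partitions. By independence, Theorems 1 and 2 apply conditionally on $\mathbf B$. In particular,
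$$\mathbb E[\![X^\varepsilon-\bar X]\!]_\gamma^p\le\mathbb E\min\{e^{C\nu}\varepsilon^\rho,\ C\nu\}^p.\tag{6.1}$$

Under (H5), $\nu$ has all moments, by (1.3). Splitting (6.1) at $\nu=(\rho/2C)\log(1/\varepsilon)$ proves part 2.

If $\nu$ has all exponential moments, (6.1) gives the rate in part 1, and dominated convergence gives (1.5). It remains to check these moments for fractional Brownian motion. We adapt the argument of [14].

Fix $\gamma'\in(\gamma,\mathsf H)$ and put $1/q=\gamma'+1/2$. For $h$ in the Cameron–Martin space $\mathscr H$, let
$$e_h(I)=\iint_{I^2}\frac{|h_u-h_v|^2}{|u-v|^{2+2\gamma'}}\,du\,dv.$$
This is continuous and superadditive in $I$. We use three known facts.

* The embeddings of Friz and Victoir [18]: $e_h([0,T])\le C\|h\|_{\mathscr H}^2$, and $\|h\|_{q\text{-var};I}\le Ce_h(I)^{1/2}|I|^{\gamma'}$.
* For almost every $\omega$ and all $h\in\mathscr H$, $\mathbf B(\omega+h)$ is the translate of $\mathbf B(\omega)$ by $h$, with the additional iterated integrals taken in Young's sense [19, Chapter 11]. Note that $\gamma'+1/q>1$.
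* Borell's inequality [19, Chapter 11]: if $\mathbb P(\Omega_0)\ge1/2$, then with probability at least $1-e^{-R^2/2}$ we have $\omega=\omega_0+h$ for some $\omega_0\in\Omega_0$ and $\|h\|_{\mathscr H}\le R$.

Choose $\Omega_0$ with $\mathbb P(\Omega_0)\ge1/2$ on which the translation property holds and $\|\mathbf B\|_{\gamma'}\le C$. For $\omega=\omega_0+h$, Young's inequality gives
$$\|\mathbf B(\omega)\|_{\gamma;I}\le C\big(1+e_h(I)^{1/2}\big)|I|^{\gamma'-\gamma}.$$
We can partition $[0,T]$ into at most $2k$ intervals with $|I|\le T/k$ and $e_h(I)\le CR^2/k$. If $k$ is large and $R=ck^{1/2+\gamma'-\gamma}$ with $c$ small, all these intervals are good. Therefore
$$\mathbb P(\nu>2k)\le\exp\big(-ck^{1+2(\gamma'-\gamma)}\big)$$
for large $k$, and $\nu$ has all exponential moments. ∎

## 7. Proof of Theorem 4

Let $e_1,e_2$ be orthonormal, with $Ae_i=-a_ie_i$ and $a_1\le a_2$. Take $d=m=1$. In each example, the coefficients depend only on these two coordinates and take values in their span, and $F_2,G_2$ do not depend on the fast variable. Hence (G) and (F$_r$) hold.

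**1.** Take $F_2=0$, $G=G_2=e_1$ and $F(z,y)=\sin\langle y,e_1\rangle\,e_1$. The stationary fast coordinate $U$ is an Ornstein–Uhlenbeck process with variance $v=1/(2a_1)$. So $\bar F=0$, and
$$\mathbb E[\sin U_0\sin U_t]=e^{-v}\sinh(ve^{-a_1t})>0.$$
Thus $\Sigma$ is a nonzero constant, and Theorem 2 shows that the order is exactly $1/2$.

**2.** Take zero initial data, $G=e_2$, $G_2=0$, and
$$F_2(z,y)=a_2\langle z,e_2\rangle e_2,\qquad F(z,y)=\psi(\langle z-y,e_2\rangle)e_1,\qquad\psi(s)=\frac{|s|^r}{1+|s|^r}.$$
Then $\mu^z$ is the point mass at $\langle z,e_2\rangle e_2$, so $\bar F=0$.

The coordinate $U=\langle X^\varepsilon,e_2\rangle$ solves $dU=-a_2U\,dt+dB$. The difference $D=\langle X^\varepsilon-Y^\varepsilon,e_2\rangle$ satisfies
$$D_t=\int_0^te^{-a_2(t-s)/\varepsilon}dU_s=\int_0^te^{-a_2(t-s)/\varepsilon}dB_s+O_{L^2}(\varepsilon).$$
By self-similarity and stationarity of increments, for each $t>0$ the variable $\varepsilon^{-\mathsf H}D_t$ converges in law to the nondegenerate Gaussian variable $\int_0^\infty e^{-a_2s}dB_s$. Since
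$$\langle X_T^\varepsilon-\bar X_T,e_1\rangle=\int_0^Te^{-a_1(T-t)}\psi(D_t)\,dt,$$
Fatou's lemma gives the claim.

**3.** Let $B_t=\Upsilon t$ with its canonical lift, where $\mathbb P(\Upsilon>s)=e^{-\sqrt s}$. Then (H5) holds. Take $x=0$, $Y_0^\varepsilon=e_1$, $F_2=G_2=0$, and
$$F(z,y)=\sin\langle y,e_1\rangle\,e_1,\qquad G(z)=\sin\langle z,e_1\rangle\,e_1.$$
Then $\bar X=0$ and $X^\varepsilon=Ue_1$, where $U\ge0$ solves
$$\dot U=-a_1U+\sin(e^{-a_1t/\varepsilon})+\Upsilon\sin U,\qquad U_0=0.$$
Suppose $\Upsilon\ge4a_1$ and $U\le1$ on $[0,T]$. Then $\dot U\ge\Upsilon U/4+e^{-a_1t/\varepsilon}/2$, so $U_T\ge c\varepsilon e^{\Upsilon T/8}$ for $\varepsilon\le T/2$.

Consequently, for small $\varepsilon$, $\sup_tU_t>1$ whenever $\Upsilon\ge C\log(1/\varepsilon)$. This event has probability $\exp(-\sqrt{C\log(1/\varepsilon)})$. ∎

## References

1. M. Li, Y. Li, B. Pei, Y. Xu, *Averaging principle for semilinear slow-fast rough partial differential equations*, arXiv:2411.06089.
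2. M. Li, B. Pei, Y. Xu, X. Yue, *Averaging principle for slow–fast systems of PDEs with rough drivers*, arXiv:2510.22269.
3. B. Pei, Y. Inahama, Y. Xu, *Averaging principle for fast-slow system driven by mixed fractional Brownian rough path*, J. Differential Equations 301 (2021).
4. Y. Inahama, *Averaging principle for slow-fast systems of rough differential equations via controlled paths*, Tohoku Math. J.; and *Averaging principle for rough slow-fast systems of level 3*, arXiv:2504.03110.
5. M. Li, Y. Li, B. Pei, Y. Xu, *Averaging principle for slow–fast systems of rough stochastic differential equations*, arXiv:2612.11088.
6. *Numerical approximation of slow-fast SDEs driven by fractional Brownian motion and standard Brownian motion*, arXiv:2612.16074.
7. X. Yang, Y. Xu, *Central limit theorem for slow-fast system under mixed fractional Brownian motion*, arXiv:2604.25336.
8. C.-E. Bréhier, *Orders of convergence in the averaging principle for SPDEs: the case of a stochastically forced slow component*, Stochastic Process. Appl. 130 (2020).
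9. Y. Ge, X. Sun, Y. Xie, *Optimal convergence rates in the averaging principle for slow-fast SPDEs driven by multiplicative noise*, arXiv:2101.09076.
10. M. Röckner, X. Sun, L. Xie, *Strong and weak convergence in the averaging principle for SDEs with Hölder coefficients*, arXiv:1907.09256.
11. M. Gubinelli, S. Tindel, *Rough evolution equations*, Ann. Probab. 38 (2010).
12. A. Gerasimovičs, M. Hairer, *Hörmander's theorem for semilinear SPDEs*, Electron. J. Probab. 24 (2019).
13. J. Diehl, H. Oberhauser, S. Riedel, *A Lévy area between Brownian motion and rough paths with applications to robust nonlinear filtering and rough partial differential equations*, Stochastic Process. Appl. 125 (2015).
14. T. Cass, C. Litterer, T. Lyons, *Integrability and tail estimates for Gaussian rough differential equations*, Ann. Probab. 41 (2013).
15. M. Ghani Varzaneh, S. Riedel, *An integrable bound for rough stochastic partial differential equations with applications to invariant manifolds and stability*, arXiv:2307.01679.
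16. M. I. Gordin, *The central limit theorem for stationary processes*, Soviet Math. Dokl. 10 (1969).
17. D. L. McLeish, *A maximal inequality and dependent strong laws*, Ann. Probab. 3 (1975).
18. P. Friz, N. Victoir, *A variation embedding theorem and applications*, J. Funct. Anal. 239 (2006).
19. P. Friz, M. Hairer, *A Course on Rough Paths*, 2nd ed., Springer, 2020.
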